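\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\enc}{\mathrm{Enc}}
\newcommand{\dec}{\mathrm{Dec}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tx}{\tilde{x}}

\title{Universal codes in the shared-randomness model:\\ a short proof via Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauwens and Zimand showed that a single polynomial-time encoder, which shares random bits with the decoder, achieves rate $1-t/n-o(1)$ on all channels with noise level $t$. It needs $O(n)$ shared bits if the channel sees the codeword, and $O(\log n)$ shared bits if the channel obliviously adds a vector from an arbitrary set of size $2^t$. Their proof of the second claim rests on two condensers, due to Ta-Shma and Umans and to Guruswami, Umans and Vadhan, and on theorems that turn condensers into matchings. We give a short self-contained proof with the same parameters. It rests on one inequality, obtained by estimating from both sides the order to which a Vandermonde-type determinant vanishes at a random point.
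\end{abstract}

\section{Introduction}

A sender wants to get a message through a channel that corrupts what it carries. Ordinarily, the code is designed with the channel in view. Bauwens and Zimand~\cite{BZ20} asked for a \emph{universal code}: one encoder that serves every channel up to a given noise level $t$, where only the decoder is told which channel is in use. The encoder and the decoder share a random string that the channel cannot read. There are two scenarios.
\begin{itemize}
\item[--] In the \emph{Hamming scenario}, the channel sees the codeword. The only restriction is that no received word can originate from more than $2^t$ inputs.
\item[--] In the \emph{oblivious scenario}, the channel adds a vector from an arbitrary set of size at most $2^t$. The vector may depend on the message, but not on the shared string.
\end{itemize}
For codewords of length $n$ and constant error probability, sphere packing limits the rate to $1-t/n+o(1)$. The main theorem of~\cite{BZ20} says that this rate is attained with little randomness.

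\begin{theorem}[Main result of~\cite{BZ20}, informal statement]\label{t:informal}
There are universal codes with polynomial-time encoding and rate $1-t/n-o(1)$ that share
\begin{itemize}
\item[(a)] $O(n)$ random bits in the Hamming scenario,
\item[(b)] $O(\log n)$ random bits in the oblivious scenario.
\end{itemize}
\end{theorem}

Part (a) follows in a few lines from pairwise independence. The difficulty lies in part (b), and our contribution is a short proof of this part from first principles. The only outside result that we invoke is that finite fields of characteristic~$2$ can be constructed in polynomial time, and it is needed only for the running time.

\subsection{Definitions and results}

Logarithms are in base $2$, the noise level $t$ is an integer, and we identify $\zo^n$ with $\F_2^n$. A \emph{private code} is a function $\enc\colon\zo^k\times\zo^d\to\zo^n$. We write $\enc_\rho(w)$ for the codeword of the message $w$ when the shared string is $\rho$. This string is chosen uniformly. The \emph{rate} is $k/n$.

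A \emph{Hamming channel} is a bipartite graph with left set $\zo^n$ in which every left node has a neighbor. A \emph{channel function} $\Ch$ selects one neighbor for each left node.

\begin{definition}
A private code is \emph{$(t,\epsilon)$-resilient in the Hamming scenario} if each Hamming channel with right degrees at most $2^t$ has a decoder $\dec$ such that, for all messages $w$ and all channel functions $\Ch$,
\[
\Pr_\rho\big[\dec_\rho(\Ch(\enc_\rho(w)))=w\big]\ \ge\ 1-\epsilon .
\]
\end{definition}

\begin{definition}
A private code is \emph{$(t,\epsilon)$-resilient in the oblivious scenario} if each set $E\subseteq\F_2^n$ with $|E|\le 2^t$ has a decoder $\dec$ such that, for all messages $w$ and all $e\in E$,
\[
\Pr_\rho\big[\dec_\rho(\enc_\rho(w)+e)=w\big]\ \ge\ 1-\epsilon .
\]
\end{definition}

The precise forms of (a) and (b) are as follows. In both, there is nothing to prove unless the bound on $k$ is positive.

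\begin{theorem}\label{t:hamming}
For all $n$, $t$ and $0<\epsilon<1$, there is a polynomial-time private code that is $(t,\epsilon)$-resilient in the Hamming scenario and has
\[
k=n-t-\lceil\log(1/\epsilon)\rceil,\qquad d=2n .
\]
\end{theorem}

\begin{theorem}\label{t:oblivious}
For all $n$, $t$ and $0<\epsilon<1$, put $s=\lceil\log(1/\epsilon)\rceil+6$ and $b=\lceil\log n\rceil+s$. There is a polynomial-time private code that is $(t,\epsilon)$-resilient in the oblivious scenario and has
\[
k\ \ge\ n-t-\frac{s}{b}\,t-6b,\qquad d=12b .
\]
\end{theorem}

These are Theorems 1.4 and 1.5 of~\cite{BZ20}, the second with explicit constants. Indeed, in the usual range $\epsilon\le1/2$, Theorem~\ref{t:oblivious} gives\footnote{The statement in~\cite{BZ20} puts no upper bound on $\epsilon$. Its proof divides $\epsilon$ by a constant, so for $\epsilon>1/2$ it yields $k\ge n-t-O(t/\log n+\log n)$, as does Theorem~\ref{t:oblivious}.}
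\[
k\ \ge\ n-t-O\Big(\frac{t}{\log n}\log\frac1\epsilon+\log\frac n\epsilon\Big),
\qquad d=O\Big(\log\frac n\epsilon\Big).
\]
As in~\cite{BZ20}, this code is linear for each fixed $\rho$, and it can be decoded in time polynomial in $|E|$ and $n$, or in space polynomial in $n$ (Remark~\ref{r:decoding}).

\subsection{Related works and comparison with our proof}

The proof of part (b) in~\cite{BZ20} reduces the problem to constructing a linear fingerprint that identifies the noise vector. The fingerprint has two parts. The condenser of Ta-Shma and Umans~\cite{TU12} shortens the list of candidates, and the condenser of Guruswami, Umans and Vadhan~\cite{GUV09} singles out one of them. Both are cited results with separate proofs by polynomial interpolation, and both constructions must be inspected to see that they are linear. They are converted into a fingerprint by two matching theorems (Theorems 2.5 and 2.6 of~\cite{BZ20}), which build on~\cite{BZ19} and use an additional hash function.

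We keep the reduction and the plan of having two parts. The two condenser theorems are replaced by a single inequality, Proposition~\ref{p:fibers}, which we prove in full and apply twice. It bounds collisions directly, so we need no interpolation, no min-entropy, no matching theorems and no additional hash function.

The ingredients have the following origins. The powers $x,x^h,x^{h^2},\dots$ and the use of base-$h$ digits as exponents come from Parvaresh and Vardy~\cite{PV05} and from~\cite{GUV09}. Cheraghchi~\cite{Che10} noted that a suitable $h$ makes this construction linear, and used linear condensers for syndrome decoding of random noise. Evaluating twice, first in $\F_{q^2}$ and then in $\F_q$, is the idea of Ta-Shma and Umans, and our maps are a plainer version of theirs. Lemma~\ref{l:order} is an instance of the method of multiplicities of Dvir, Kopparty, Saraf and Sudan~\cite{DKSS13}. Repeatedly setting aside the elements that collide often, as in Proposition~\ref{p:code}, is a standard device; see~\cite{MRS11,BZ19}.

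That coinciding points force a determinant of monomials to vanish to high order is the principle of the determinant method of Bombieri and Pila~\cite{BP89} and Heath-Brown~\cite{HB02}. Guruswami and Kopparty~\cite{GK16} counted zeros of determinants to construct subspace designs. The analysis closest to ours is that of Cohen, Doron and Goldgraber~\cite{CDG26}. They also study Parvaresh--Vardy maps with two evaluations, and bound the rank lost on a \emph{subspace} by means of the Moore determinant of a basis. A noise set need not have any linear structure, so we use a determinant with one row for each \emph{element} of the set. To our knowledge, this analysis for arbitrary sets is new.

\section{Universal codes for the oblivious scenario}

\subsection{Proof overview}

The codewords lie in the kernel of a linear map $H_\rho$, so the received word reveals $H_\rho(e)$. In Section~\ref{s:code} we show that this suffices for decoding, provided that $H_\rho$ is nearly injective, on average, on every set of size at most $2^t$.

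In Section~\ref{s:maps} we construct linear maps and bound their fibers on a set $S$. We attach to $S$ a polynomial and a point over a large field at which this polynomial is a nonzero Vandermonde determinant. Our maps move this point at random into a small field. Such a move creates only a small order of vanishing on average, whereas large fibers force a high order. Hence large fibers are rare.

In Section~\ref{s:proof} we concatenate two of these maps. For constant $\epsilon$, the first has about $t$ output bits and leaves fibers of size $2^{O(t/\log n)}$. The second separates the elements of such a fiber with $O(t/\log n+\log n)$ more bits.

\subsection{Construction of private codes from lossless linear maps}\label{s:code}

\begin{definition}
A family of linear maps $H_\rho\colon\F_2^n\to\F_2^\ell$, $\rho\in\zo^d$, is \emph{$(t,\delta)$-lossless} if $\Ex_\rho|H_\rho(S)|\ge(1-\delta)|S|$ for all $S\subseteq\F_2^n$ with $|S|\le2^t$.
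\end{definition}

\begin{proposition}\label{p:code}
Let $(H_\rho)$ be $(t,\epsilon/4)$-lossless, and let each $\enc_\rho$ map $\F_2^{n-\ell}$ injectively into $\ker H_\rho$. Then $\enc$ is $(t,\epsilon)$-resilient in the oblivious scenario.
\end{proposition}

\begin{proof}
Let $|S|\le2^t$. We say that $x\in S$ \emph{collides in $S$} if another element of $S$ has the same image under $H_\rho$. Since $f\le2(f-1)$ for every fiber size $f\ge2$, at most $2(|S|-|H_\rho(S)|)$ elements collide. The expectation of this number is at most $\epsilon|S|/2$. So at most half of the elements of $S$ collide with probability greater than $\epsilon$.

Given the noise set $E$, let $E_0=E$, and let $E_{i+1}$ consist of the elements of $E_i$ that collide in $E_i$ with probability greater than $\epsilon$. Each step at least halves the size, so $E_{t+1}$ is empty. The \emph{level} of $e\in E$ is the last $i$ with $e\in E_i$.

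On input $\tx=\enc_\rho(w)+e$, the decoder computes $H_\rho(\tx)$, which equals $H_\rho(e)$. Among the elements of $E$ with this image, it picks an element $e'$ of the highest level. It outputs the message with codeword $\tx-e'$, if there is one. If $e$ has level $i$, then $e'\in E_i$. Thus $e'\ne e$ only if $e$ collides in $E_i$, and this has probability at most $\epsilon$ because $e\notin E_{i+1}$.
\end{proof}

\subsection{Construction of linear maps with small fibers}\label{s:maps}

Let $F$ be a finite field of characteristic $2$, and let $F'=F(\omega)$ be an extension of degree $r$. Each $u\in F'$ equals $\hat u(\omega)$ for a unique polynomial $\hat u\in F[Y]$ of degree less than $r$. For $y\in F$, \emph{evaluation at $y$} is the $F$-linear map $u\mapsto\hat u(y)$ from $F'$ to $F$. We apply this notation to tuples coordinatewise.

For a nonzero polynomial $P$ in a tuple $Z$ of variables, the \emph{order} $\ord_uP$ at a point $u$ is the least degree of a monomial of $P(u+Z)$. Thus $\ord_uP=0$ exactly when $P(u)\neq0$. A random evaluation cannot raise the order by much.

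\begin{lemma}\label{l:order}
Let $P$ be a nonzero polynomial over $\F_2$ of total degree at most $D$, and let $u$ be a point with coordinates in $F'$. For uniform $y\in F$,
\[
\Ex_y\,\ord_{\hat u(y)}P\ \le\ \ord_uP+\frac{(r-1)D}{|F|}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\ord_uP$ and $\mu_y=\ord_{\hat u(y)}P$. View $P(\hat u(Y)+Z)$ as a polynomial in $Z$ with coefficients in $F[Y]$. Setting $Y=\omega$ gives $P(u+Z)$, so some monomial of degree $\mu$ in $Z$ has a nonzero coefficient $c(Y)$. The degree of $c$ is at most $(r-1)D$.

Fix $y\in F$. All monomials of $P(\hat u(y)+W)$ have degree at least $\mu_y$. Substitute $W=Z+\hat u(Y)-\hat u(y)$, and note that $Y-y$ divides each coordinate of $\hat u(Y)-\hat u(y)$. It follows that $P(\hat u(Y)+Z)$, written in the variables $Y-y$ and $Z$, has only monomials of degree at least $\mu_y$. Hence $c$ vanishes at $y$ with multiplicity at least $\mu_y-\mu$. Summing over $y$, we get $\sum_y(\mu_y-\mu)\le\deg c\le(r-1)D$.
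\end{proof}

Let $q\ge n$ be a power of $2$, and fix extensions $\F_q\subseteq\F_{q^2}\subseteq K$ of degrees $2$ and $n$, each with a generator. We regard $\F_2^n$ as an additive subgroup of $K$. For a seed $\rho=(y_1,y_2)\in\F_{q^2}\times\F_q$, let $\lambda_\rho\colon K\to\F_q$ be evaluation at $y_1$ followed by evaluation at $y_2$. For $h\ge2$ a power of $2$ and $m\ge1$, define
\[
G^{h,m}_\rho(x)\ =\ \big(\lambda_\rho(x),\ \lambda_\rho(x^h),\ \dots,\ \lambda_\rho(x^{h^{m-1}})\big)\ \in\ \F_q^m .
\]
This map is $\F_2$-linear, because squaring is. Its \emph{fibers on $S$} are the nonempty sets of the form $\{x\in S: G^{h,m}_\rho(x)=z\}$. The next proposition says that little of $S$ is lost if every fiber is cut down to $L$ elements.

\begin{proposition}\label{p:fibers}
Let $\kappa\ge1$ be an integer, and let $L=\binom{m+\kappa-1}{m}$ be the number of monomials of degree less than $\kappa$ in $m$ variables. For every $S\subseteq\F_2^n$ with $|S|\le h^m$,
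\[
\Ex_\rho\sum_B\min(|B|,L)\ \ge\ \Big(1-\frac{2mh}{\kappa q}\Big)|S|,
\]
where $B$ ranges over the fibers of $G^{h,m}_\rho$ on $S$. For $\kappa=1$ we have $L=1$, and the sum equals $|G^{h,m}_\rho(S)|$.
\end{proposition}

\begin{proof}
Let $S=\{x_1,\dots,x_N\}$. For $0\le j<N$, let $M_j$ be the monomial in $m$ variables whose exponents are the base-$h$ digits of $j$, so that $M_j(x,x^h,\dots,x^{h^{m-1}})=x^j$. Let $R=(M_0,\dots,M_{N-1})$, let $Z_1,\dots,Z_N$ be $m$-tuples of variables, and consider the determinant with rows $R(Z_i)$:
\[
P(Z_1,\dots,Z_N)\ =\ \det\big(R(Z_1),\dots,R(Z_N)\big).
\]
This is a polynomial over $\F_2$ of total degree at most $D=Nmh$. We estimate its order at the point $z=(z_1,\dots,z_N)$, where $z_i=G^{h,m}_\rho(x_i)$.

\medskip\noindent\emph{Upper bound.}
Let $u=(u_1,\dots,u_N)$ with $u_i=(x_i,x_i^h,\dots,x_i^{h^{m-1}})\in K^m$. Then $P(u)=\det(x_i^j)$ is a Vandermonde determinant of distinct elements, so $P\neq0$ and $\ord_uP=0$. The point $z$ is obtained from $u$ by two independent random evaluations. Applying Lemma~\ref{l:order} to each of them gives
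\begin{equation}\label{e:upper}
\Ex_\rho\,\ord_zP\ \le\ \frac{(n-1)D}{q^2}+\frac Dq\ \le\ \frac{2Nmh}{q}.
\end{equation}

\noindent\emph{Lower bound.}
Fix $\rho$. For $v\in\F_q^m$ and an $m$-tuple $X$ of variables, expand $R(v+X)=\sum_\beta X^\beta R_\beta(v)$, where $X^\beta$ ranges over monomials and $R_\beta(v)\in\F_q^N$. The determinant is linear in each row, so
\[
P(z_1+Z_1,\dots,z_N+Z_N)\ =\sum_{\beta_1,\dots,\beta_N}Z_1^{\beta_1}\cdots Z_N^{\beta_N}\,
\det\big(R_{\beta_1}(z_1),\dots,R_{\beta_N}(z_N)\big).
\]
If $z_i=z_{i'}$ and $\beta_i=\beta_{i'}$ for some $i\ne i'$, then the determinant on the right has two equal rows. So in a nonzero term, the exponents $\beta_i$ that belong to one fiber are distinct, and at most $L$ of them have degree less than $\kappa$. Therefore
\begin{equation}\label{e:lower}
\ord_zP\ \ge\ \kappa\Big(N-\sum_B\min(|B|,L)\Big).
\end{equation}
The proposition follows from \eqref{e:upper} and \eqref{e:lower}.
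\end{proof}

\subsection{Proof of Theorem~\ref{t:oblivious}}\label{s:proof}

For $t=0$ the identity code works, so assume that $t\ge1$. We may also assume that $t,b\le n$, since otherwise the bound on $k$ is negative. Rounding $\epsilon$ down to a power of $2$ changes neither $s$ nor $b$, and after this rounding $2^s=64/\epsilon$ and $2^b\ge64n/\epsilon$. Put
\[
q=2^{2b},\qquad m_1=\lceil t/(2b)\rceil,\qquad m_2=\lceil m_1s/b\rceil .
\]
Note that $m_2\le m_1\le n$, because $s\le b$. For independent seeds $\rho$ and $\sigma$, let
\[
H_{\rho,\sigma}(x)\ =\ \big(G^{q,m_1}_\rho(x),\ G^{\sqrt q,m_2}_\sigma(x)\big).
\]
Each seed has $3\log q=6b$ bits, so $d=12b$. The output length in bits is
\[
\ell\ =\ 2bm_1+2bm_2\ \le\ (t+2b)+(2m_1s+2b)\ \le\ t+\frac sb\,t+6b .
\]

We show that this family is $(t,\epsilon/4)$-lossless. Let $|S|\le2^t\le q^{m_1}$. For the first component, we use Proposition~\ref{p:fibers} with $\kappa=16m_1/\epsilon$. Its fibers $B$ on $S$ satisfy
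\begin{equation}\label{e:first}
\Ex_\rho\sum_B\min(|B|,L)\ \ge\ (1-\epsilon/8)\,|S|,
\end{equation}
where, by the estimate $\binom am\le(3a/m)^m$,
\[
L\ \le\ \binom{m_1+\kappa}{m_1}\ \le\ \big(3+48/\epsilon\big)^{m_1}\ \le\ 2^{sm_1}\ \le\ (\sqrt q)^{m_2}.
\]

Now fix $\rho$, and choose in each fiber $B$ a subset $B'$ of size $\min(|B|,L)$. This subset does not depend on $\sigma$, and it is small enough for Proposition~\ref{p:fibers} to apply to the second component. We take $\kappa=1$ and note that $2m_2/\sqrt q\le\epsilon/8$. Since different fibers have different first components,
\[
\Ex_\sigma|H_{\rho,\sigma}(S)|\ \ge\ \sum_B\Ex_\sigma\big|G^{\sqrt q,m_2}_\sigma(B')\big|
\ \ge\ (1-\epsilon/8)\sum_B\min(|B|,L).
\]
Averaging over $\rho$ and using \eqref{e:first} gives $\Ex_{\rho,\sigma}|H_{\rho,\sigma}(S)|\ge(1-\epsilon/4)|S|$. By Proposition~\ref{p:code}, we obtain a $(t,\epsilon)$-resilient code with $k=n-\ell$.

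It remains to bound the encoding time. By Shoup's theorem~\cite{Sho90}, an irreducible polynomial of degree $r$ over a given field with $2^a$ elements can be found deterministically in time polynomial in $r$ and $a$. This provides $\F_q$, $\F_{q^2}$ and $K$. The encoder computes the matrix of $H_{\rho,\sigma}$ by repeated squaring and polynomial evaluation. It finds $k$ independent vectors of the kernel by Gaussian elimination, and outputs their linear combination with the message bits as coefficients. All of this takes time polynomial in~$n$. \qed

\begin{remark}\label{r:decoding}
Given oracle access to $E$, membership in $E_{i+1}$ reduces to membership in $E_i$ by looping over seeds and vectors. The recursion has depth at most $t+1$, so the decoder runs in space polynomial in $n$.

Given $E$ as a list, the levels can be computed in time polynomial in $|E|$, $n$ and $1/\epsilon$ by trying all seeds. If $|E|<1/\epsilon$, this computation can be skipped. Indeed, by Proposition~\ref{p:fibers} with $m=\kappa=1$ and $h=2$, two distinct vectors have the same image under $\lambda_\rho$ with probability at most $8/q\le\epsilon^2$, so all levels are $0$ by the union bound. In either case, the decoding time is polynomial in $|E|$ and $n$.
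\end{remark}

\section{Universal codes for the Hamming scenario}

For completeness we include the argument of~\cite{BZ20}, which is already short.

\begin{proof}[Proof of Theorem~\ref{t:hamming}]
Identify $\zo^n$ with $\F_{2^n}$, and the messages with $2^k$ distinct elements of this field. The shared string is a pair $(\alpha,\gamma)\in\F_{2^n}^2$, and the codeword of $w$ is $\alpha w+\gamma$. The decoder outputs the first message whose codeword is adjacent to the received word.

Fix $w$ and a channel function $\Ch$, and condition on $x=\alpha w+\gamma$. This fixes the received word $\Ch(x)$ and leaves $\alpha$ uniform. The codeword $x+\alpha(w'-w)$ of any other message $w'$ is then uniform, so it is adjacent to $\Ch(x)$ with probability at most $2^{t-n}$. By the union bound, the decoder errs with probability at most $2^{k+t-n}\le\epsilon$.
\end{proof}

Theorems~\ref{t:hamming} and~\ref{t:oblivious} with constant $\epsilon$ give Theorem~\ref{t:informal}.

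\section{Final comments}

We have treated the main theorem of~\cite{BZ20} only. That paper also proves lower bounds, results for restricted channels, and a different trade-off in which both $d$ and $n-t-k$ are polylogarithmic.

In our proof, the term $t/\log n$ has a single source. The first map outputs about $t/(2b)$ symbols, and the bound on its fibers allows a constant factor for each symbol. It would be interesting to know whether $k\ge n-t-O(\log n)$ is possible in the oblivious scenario with $O(\log n)$ shared bits and constant error.

\end{document}
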